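\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\bR{\mathbb{R}}
\newcommand\CH{{\rm CH}}
\newcommand\LP{{\rm LP}}
\newcommand\K{\mathcal{K}}
\newcommand\eps{\varepsilon}

\title{Convex Hulls in Single-Vertex 2D Complexes with Non-Positive Curvature: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubiw, Maftuleac and Owen showed that linear programming finds the closed
convex hull of finitely many points in a 2-dimensional CAT(0) complex with a
single vertex. We give a short proof of their theorem. We read a solution of
the linear program as a function on the complex, and check its convexity two
cells at a time. This removes the limit construction from the earlier proof and
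lowers the number of inequalities from cubic to quadratic. As a by-product, we
show that the convex hull is closed and can be found in polynomial time without
linear programming.
\end{abstract}

\section{Introduction}

In the plane, the convex hull of a finite set is bounded by segments joining
points of the set. This already fails for three half-planes glued along a line.
Shortest paths between the input points create new points, shortest paths
between those create more, and in a general complex it is not evident that the
process stops.

We consider finite 2D polyhedral complexes that have a single vertex and are
globally non-positively curved, or CAT(0). The motivating example is the space of
phylogenetic trees with five leaves, due to Billera, Holmes and
Vogtmann~\cite{BHV}. Convex hulls in tree space have been proposed as a way to
build confidence regions~\cite{Holmes}.

\medskip\noindent{\bf Main Results.}
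Lubiw, Maftuleac and Owen~\cite[Theorem~2]{LMO} reduced the problem of finding the
closed convex hull of $m$ points in such a complex with $n$ cells to a linear program
with $O(n+m)$ variables and $O((n+m)^3)$ inequalities. For cube complexes they
obtained an algorithm of polynomial bit complexity. We give a simpler proof of
both statements, which needs only $O((n+m)^2)$ inequalities.

The new formulation also shows that the convex hull is closed, and that a linear
number of rounds of a simple iteration computes it. Closedness and a polynomial
bound on the number of rounds were both conjectured in~\cite{LMO}.

\medskip
Section~\ref{sec:background} describes earlier work, and
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hull} contains the
whole proof of the main theorem. Section~\ref{sec:closed}, which that proof does
not use, treats closedness. Section~\ref{sec:conclusions} lists open questions.

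\section{Background}
\label{sec:background}

\subsection{Convex Hulls}

The only earlier proof of the main theorem that we know is the one in~\cite{LMO}. It
builds an infinite sequence of finite ``skeletons,'' shows that the polygons
spanned by each skeleton contain all shortest paths between points of the
preceding polygons, and passes to a limit. A second recursively defined hull, in the
link graph, is shown to be the projection of the first. The linear program is
then set up in two versions, according to whether the vertex lies in the hull,
and is reformulated for cube complexes.

We keep several ideas of~\cite{LMO}: cutting cells through the input
points, taking reciprocal distances as variables, and using the link graph to
find the relevant edges and to test the vertex. Our inequalities
(\ref{eq:hinge}) are, up to scaling, a subset of theirs. The difference is in
the proof of correctness. We show directly that every feasible solution describes a
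closed convex set, so no skeletons or limits are needed. A change of sign
exchanges the outer and inner boundaries of the hull, and the same program serves for
cube complexes. No result of~\cite{LMO} is assumed.

Closedness was still recorded as open by Takazawa and Sei~\cite{TS}.
Finiteness of the complex matters here: Goodwin~\cite{Goodwin} and
Lytchak~\cite{Lytchak} recently found CAT(0) cones over infinite graphs in which
three points have a non-compact closed convex hull. The argument for
Lemma~\ref{lem:support}(b) below appears in both~\cite{LMO} and~\cite{Lytchak}.
Goodwin also points to 2006 work of Burnell on compactness of hulls in 2D CAT(0) cube
complexes. We have not seen that work, and it may overlap with the cubical case of
our closedness result.

\subsection{Local Conditions for Convexity}

It is classical that a convex body around the origin is a sublevel set of its
Minkowski gauge. It is also classical that a piecewise linear function on a triangulated
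convex region is convex when it folds upward across every wall; see, e.g.,~\cite{DRS}. Del
Pezzo, Frevenza and Rossi~\cite{DFR} characterize convex functions on metric
graphs by local conditions, and study the largest convex function below given
data. Our proof carries these ideas over to cones over graphs.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\K$ is a 2D CAT(0) complex with a single vertex $O$. Its $n$
\emph{cells} are planar cones with apex $O$ and angle at most $\pi$, glued
along the edges of $\K$, which we call \emph{rays}. In a \emph{cube complex}
every cell is a quadrant. We treat $O$ as the zero vector of every cell, and
write $|x|$ for the distance from $O$ to $x$.

The \emph{link graph} $G$ has a vertex for each ray and an edge for each cell,
whose length is the angle of the cell. Each point $x\ne O$ has a
\emph{direction} $\lambda(x)$, which is a point of $G$. Paths in $G$ are simple,
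and may begin or end inside an edge. We \emph{unfold} a path by laying its
cells side by side around the origin of the plane. A path is \emph{short} if its
length is less than $\pi$.

We use the following textbook facts.
\begin{itemize}
\item Every cycle of $G$ has length at least $2\pi$
\cite[Theorem~II.5.4, Lemma~II.5.6]{BH}. So a path of length at most $\pi$ is a
shortest path, and two points are joined by at most one short path.
\item Any two points $x,y$ of a CAT(0) space are joined by a unique shortest
path, the \emph{geodesic} $\sigma(x,y)$, which varies continuously with $x$ and
$y$. Locally shortest paths are geodesics, and balls are convex
\cite[Proposition~II.1.4]{BH}.
\end{itemize}
Here a set is \emph{convex} if it contains the geodesic between any two of its points.

Let $P\subseteq\K$ be a set of $m$ points, at least one of them different from
$O$. Let $\CH(P)$ be the smallest convex set containing $P$, and let $H$ be its
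closure. By the facts above, $H$ is bounded and is the smallest closed convex set
containing $P$. To \emph{find} $H$ is to give its intersection with each cell and ray.

As in~\cite{LMO}, we work on a real RAM with square roots, and with
trigonometric functions if the input is given by angles. For a cube complex, each
point of $P$ has rational coordinates in a quadrant, and we count bit operations.

\section{Convex Hulls}
\label{sec:hull}

\begin{theorem}
\label{thm:main}
Finding $H$ reduces in polynomial time to solving one linear program with
$O(n+m)$ variables and $O((n+m)^2)$ inequalities. If $\K$ is a cube complex,
then $H$ can be found in polynomial time in bit complexity.
\end{theorem}

The idea is to describe the outer boundary of $H$ as the level set $u=1$ of a
function $u$ that is linear on each cell. The inner boundary, if there is one,
is the level set $u=-1$ of another such function. Each is the largest convex
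function of this kind that is at most $1$, respectively $-1$, on $P$.

\subsection{A Basic Result on Geodesics}

\begin{proposition}
\label{prop:geo}
Let $x,y\ne O$. If a short path joins $\lambda(x)$ to $\lambda(y)$, then
$\sigma(x,y)$ is the segment $xy$ in the unfolding of that path, so it avoids $O$
and meets every direction on the path. Otherwise $\sigma(x,y)=xO\cup Oy$.
\end{proposition}
\begin{proof}
Away from $O$, the complex is locally a union of half-planes glued along a line. So a
curve avoiding $O$ is locally shortest exactly when it unfolds to a segment.
This proves the first statement. A segment avoiding $O$ subtends an angle less
than $\pi$, so without a short path the geodesic must pass through $O$.
\end{proof}

\subsection{Combinatorics of the Convex Hull}

Bisect the cells until all angles are acute, and then cut along the ray through each
point of $P\setminus\{O\}$. From now on, cells, rays and $G$ refer to this subdivision.
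It has at most $4n+m$ cells, and $G$ has no loops or parallel edges.

Let $B$ be the smallest set of rays that includes those through $P\setminus\{O\}$
and includes all vertices of every short path with both ends in $B$. Each ray of $B$ bounds
a cell or meets $P\setminus\{O\}$, so $|B|=O(n+m)$. Let $G_B$ be the subgraph induced by
$B$, and let $\K_B$ be the union of the corresponding rays and cells.

\begin{lemma}
\label{lem:support}
\leavevmode
\begin{enumerate}
\item[(a)] Every short path with ends in $G_B$ lies in $G_B$. Hence $\K_B$ is convex.
\item[(b)] $\CH(P)$ has a point in every direction of $G_B$.
\item[(c)] If $O\notin P$ and $G_B$ is a tree whose paths are all short, then
$O\notin H$. Otherwise $O\in\CH(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A path with no vertex stays inside one edge. Otherwise its first and last
vertices belong to $B$, and hence all its vertices do. Convexity follows from
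Proposition~\ref{prop:geo}.

(b) By Proposition~\ref{prop:geo}, the set of directions of $\CH(P)$ contains
every short path whose ends it contains. So it contains $B$, and then every edge
of $G_B$.

(c) Under the stated conditions, let $c$ be the midpoint of a longest path in
$G_B$. For $p\in P$, the path from $c$ to $\lambda(p)$ has length
$\theta_p<\pi/2$. If $z$ is far enough out in direction $c$, then
\[
d(z,p)^2=|z|^2-2|z||p|\cos\theta_p+|p|^2<|z|^2\qquad\text{for all }p\in P.
\]
So a closed ball about $z$ contains $P$ but not $O$, and therefore $O\notin H$.

Conversely, suppose $O\notin\CH(P)$. By (b) and Proposition~\ref{prop:geo}, any two
points of $G_B$ are joined by a short path, which lies in $G_B$ by (a). Thus
$G_B$ is connected and has no path of length $\pi$. In particular, it has no cycle.
\end{proof}

\subsection{Finding the Convex Hull via Linear Programming}

Choose any point $w_\ell\ne O$ on each ray $\ell$. A vector $u\in\bR^B$ extends
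to a unique function $u\colon\K_B\to\bR$ that is linear on each ray and cell and
has $u(w_\ell)=u_\ell$.

A \emph{hinge} is a two-edge path $e,\ell,f$ in $G_B$. Since the cells are
acute, a hinge is short, and in its unfolding $w_\ell=aw_e+bw_f$ with $a,b>0$.
For $\eps=\pm1$, the program $\LP(\eps)$ is to maximize $\sum_{\ell\in B}u_\ell$
subject to
\begin{align}
u(p)&\le\eps &&\text{for every }p\in P,\label{eq:point}\\
u_\ell&\le au_e+bu_f &&\text{for every hinge }e,\ell,f.\label{eq:hinge}
\end{align}
If $p=tw_\ell$, then (\ref{eq:point}) reads $tu_\ell\le\eps$. Call $\eps$
\emph{admissible} if $\eps=+1$, or if $\eps=-1$ and $O\notin H$.

The proof rests on one formula. On an unfolded hinge, for $\alpha,\beta\ge0$,
\begin{equation}
\label{eq:fold}
u(\alpha w_e+\beta w_f)=\alpha u_e+\beta u_f+(u_\ell-au_e-bu_f)\,
\min\Big(\frac{\alpha}{a},\frac{\beta}{b}\Big).
\end{equation}
Indeed, both sides are linear on each of the two cells, and they agree at $w_e$, $w_\ell$
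and $w_f$. The minimum is concave, so (\ref{eq:hinge}) says that $u$ is convex on
the hinge.

\begin{lemma}
\label{lem:contains}
If $\eps$ is admissible and $u$ is feasible for $\LP(\eps)$, then $H$ is contained in
$X=\{x\in\K_B: u(x)\le\eps\}$.
\end{lemma}
\begin{proof}
The set $X$ is closed and contains $P$, so it suffices to prove that it is
convex. Let $x,y\in X$. Then $\sigma(x,y)\subseteq\K_B$ by
Lemma~\ref{lem:support}(a).

Suppose $\sigma(x,y)$ avoids $O$. Along it, $u$ is piecewise linear and can bend
only at the middle ray of a hinge, where it is convex by (\ref{eq:fold}). So $u$
is convex along $\sigma(x,y)$, and $\sigma(x,y)\subseteq X$.

Suppose $\sigma(x,y)$ contains $O$. Then $\eps=+1$, because for $\eps=-1$ we have
$x,y\ne O$, and Lemma~\ref{lem:support}(c) gives a short path between their
directions. Now $u$ is linear on $xO$ and on $Oy$, and $u(O)=0$. Again
$\sigma(x,y)\subseteq X$.
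\end{proof}

For $\ell\in B$, Lemma~\ref{lem:support}(b) shows that $H\cap\ell$ is a closed
segment containing a point other than $O$. Let $x^+_\ell$ be its far end and
$x^-_\ell$ its near end. If $O\in H$, then $x^-_\ell=O$. For admissible $\eps$
we have $x^\eps_\ell\ne O$, so we can define $u^\eps\in\bR^B$ by
\[
u^\eps(x^\eps_\ell)=\eps\qquad\text{for all }\ell\in B.
\]

\begin{lemma}
\label{lem:opt}
For each admissible $\eps$, the unique optimal solution of $\LP(\eps)$ is $u^\eps$.
Moreover, $H$ is the union of the segments $x^-_\ell x^+_\ell$ for $\ell\in B$ and
the (possibly degenerate) quadrilaterals $x^-_ex^+_ex^+_fx^-_f$ for edges $ef$ of $G_B$.
\end{lemma}
\begin{proof}
By its definition, $u^\eps\le\eps$ on $H\cap\ell$ for every $\ell\in B$. This
gives (\ref{eq:point}). For a hinge $e,\ell,f$, the segment $x^\eps_ex^\eps_f$
lies in $H$ and crosses $\ell$ at a point $z=\alpha w_e+\beta w_f$ with $\alpha,\beta>0$. On this
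segment the linear part of (\ref{eq:fold}) equals $\eps$, while
$u^\eps(z)\le\eps$. This gives (\ref{eq:hinge}), so $u^\eps$ is feasible.

If $u$ is any feasible solution, then Lemma~\ref{lem:contains} gives
$u(x^\eps_\ell)\le\eps=u^\eps(x^\eps_\ell)$. Hence $u_\ell\le u^\eps_\ell$ for all
$\ell\in B$, and $u^\eps$ is the unique optimum.

Finally, by Lemma~\ref{lem:contains}, $H$ lies in the part of $\K_B$ where
$u^\eps\le\eps$ for every admissible $\eps$. These inequalities cut out exactly
the stated segments and quadrilaterals, all of which lie in $H$ by convexity.
\end{proof}

The algorithm is now as follows. Subdivide, compute $B$, and apply
Lemma~\ref{lem:support}(c) to decide whether $O\in H$. Solve $\LP(\eps)$ for the
admissible $\eps$. If there are two programs, put them on disjoint variables and add
their objectives, so that they form a single program. Then
$x^\eps_\ell=(\eps/u^\eps_\ell)\,w_\ell$, and Lemma~\ref{lem:opt} gives $H$. A planar
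convex hull computation merges the pieces within each original cell.

\medskip\noindent{\bf Running time.}
A hinge is determined by a pair of cells, so there are at most $2|B|$ variables
and $2m+(4n+m)^2$ inequalities. To recognize short paths, unfold a path cell by
cell. Since the cells are acute, the path stays short as long as each new
$w_\ell$ lies strictly on the same side of the line through the first ray. This is the sign
of a $2\times2$ determinant. Two vertices are joined by at most one short path,
so a search from each vertex lists all short paths between vertices in
polynomial time. We obtain $B$ by $O(n+m)$ passes over this list, and the list
also decides the condition in Lemma~\ref{lem:support}(c).

\medskip\noindent{\bf The special case of a cube complex.}
Here the bisectors are the diagonals of the quadrants. Take $w_\ell$ to be the
unit vector on an axis, $(1,1)$ on a diagonal, and a point of $P$ on any other
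ray. Unfolding quadrants only swaps coordinates and changes their signs. So all the tests
above are determinants in the input coordinates, and $a$ and $b$ are ratios of such
determinants. The program thus has rational coefficients of polynomial size, and
such a program can be solved exactly in polynomial time~\cite{Khachiyan}.

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Closedness of the Convex Hull}
\label{sec:closed}

A closer look at the optimal solution gives more than Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:closed}
$\CH(P)$ is closed. It can be found without linear programming in $O((n+m)^4)$
real RAM operations, and with polynomial bit complexity if $\K$ is a cube complex.
\end{theorem}

Fix an admissible $\eps$, and write $u=u^\eps$ and $x_\ell=x^\eps_\ell$. The
idea is to follow the boundary of $H$ where the gradient of $u$ is smallest.
There the boundary continues in a straight line until it reaches known points.

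\begin{lemma}
\label{lem:progress}
Let $A$ be a proper subset of $B$ containing every $\ell$ with $x_\ell\in P$.
Then some short path with ends $e,f\in A$ has an interior vertex
$\ell\in B\setminus A$ such that $x_\ell\in\sigma(x_e,x_f)$.
\end{lemma}
\begin{proof}
The \emph{weight} of an edge $\ell e$ of $G_B$ is the norm of the gradient of $u$ on the
corresponding cell. Let $s_\ell(e)$ be the derivative of $u$ in the unit direction
perpendicular to $\ell$ and pointing into this cell. The squared weight is then
$(u_\ell/|w_\ell|)^2+s_\ell(e)^2$. By (\ref{eq:fold}), inequality
(\ref{eq:hinge}) is equivalent to $s_\ell(e)+s_\ell(f)\ge0$. Call the hinge
\emph{flat} if equality holds. In that case $u$ is linear on the unfolded hinge, and the
two edges have equal weight.

Let $\ell\in B\setminus A$. No inequality (\ref{eq:point}) on the ray $\ell$ is
tight, since $x_\ell\notin P$. As $u$ is optimal, $u_\ell$ cannot be increased, so
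some hinge $e,\ell,f$ is flat. Say $s_\ell(e)=\tau\ge0$ and $s_\ell(f)=-\tau$.
Every neighbour $g\ne f$ of $\ell$ in $G_B$ has $s_\ell(g)\ge-s_\ell(f)=\tau$. So the
edges of least weight at $\ell$ are $\ell f$ and those $\ell g$ with
$s_\ell(g)=\tau$, and each of the latter forms a flat hinge with $\ell f$. Therefore:
\begin{quote}
$(*)$ Each $\ell\in B\setminus A$ has an edge in $G_B$, and every edge of least weight at
$\ell$ belongs to a flat hinge with middle vertex $\ell$.
\end{quote}

Let $\mu$ be the least weight of an edge with an endpoint outside $A$. Consider
the walks in $G_B$ with at least two edges in which all edges have weight $\mu$,
consecutive edges form flat hinges, and no interior vertex is in $A$. By $(*)$ such a
walk exists. On its unfolding $u$ is a single linear function, so the points
$x_\ell$ of the walk lie in order on the line $u=\eps$. This line misses $O$, so the walk
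has length less than $\pi$ and is a short path.

Take a maximal such walk. If one of its ends were outside $A$, the last edge would have least
weight at that end, and $(*)$ would extend the walk. So both ends are in $A$, and any
interior vertex serves as $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We run the iteration of~\cite{LMO} on the subdivided complex, and count rounds as
in the Bellman--Ford algorithm. For each $\ell\in B$ we keep a value $y_\ell$
which, when finite, represents the point $(\eps/y_\ell)\,w_\ell$. Initially
$y_\ell=\min\{\eps/t: t>0,\ tw_\ell\in P\}$, with $\min\emptyset=\infty$.

In one round, we consider every short path with ends $e,f\in B$ and every interior
vertex $\ell$ of it. We write $w_\ell=aw_e+bw_f$ in the unfolding, and replace $y_\ell$ by
$\min(y_\ell,\,ay_e+by_f)$, taking $y_e$ and $y_f$ from the previous round. When
finite, $ay_e+by_f$ represents the point where $\ell$ meets the geodesic between
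the points represented by $y_e$ and $y_f$. So every represented point lies in
$\CH(P)$, and hence $y_\ell\ge u_\ell$ at all times.

The set $A=\{\ell:y_\ell=u_\ell\}$ never shrinks, and from the start it contains
every $\ell$ with $x_\ell\in P$. By Lemma~\ref{lem:progress} it grows in every
round until $A=B$. So $|B|$ rounds find all the points $x^\eps_\ell$, and these
lie in $\CH(P)$. If $O\in H$, then also $O\in\CH(P)$, by
Lemma~\ref{lem:support}(c). Thus $\CH(P)$ contains the corners of all the pieces in
Lemma~\ref{lem:opt}, and $\CH(P)=H$.

Each round, like each pass in the computation of $B$, takes $O((n+m)^3)$
operations. For a cube complex, let $D$ be the product of the denominators of all
coefficients $a,b$ and all finite initial values, and let $M\ge1$ bound the
absolute values of these numbers. Both $D$ and $M$ can be taken to have polynomial size. After $k$ rounds, every finite
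$y_\ell$ is an integer multiple of $D^{-(k+1)}$ with absolute value at most
$(2M)^{k+1}$. So all numbers keep polynomial size.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

In a single-vertex 2D CAT(0) complex, the convex hull of a finite set is cut out of a
subcomplex by at most two piecewise linear functions, whose convexity is a condition on pairs
of adjacent cells. This gives the theorem of Lubiw, Maftuleac and Owen, and it shows
that the hull is closed. We leave the following questions open.
\begin{itemize}
\item Can the edges be processed in order of weight, as in Dijkstra's algorithm,
to improve the running time in Theorem~\ref{thm:closed}?
\item Can convex hulls be computed when the complex has several vertices, or has
higher dimension, as asked in~\cite{LMO}? Our argument needs a common origin for all
cells, and it needs the cells to meet along rays.
\end{itemize}

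\begin{thebibliography}{10}

\bibitem{BHV}
L.~J. Billera, S.~P. Holmes, and K.~Vogtmann.
Geometry of the space of phylogenetic trees.
\emph{Advances in Applied Mathematics}, 27(4):733--767, 2001.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{DRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos.
\emph{Triangulations: Structures for Algorithms and Applications}. Springer, 2010.

\bibitem{DFR}
L.~M. Del~Pezzo, N.~Frevenza, and J.~D. Rossi.
Convex and quasiconvex functions in metric graphs. arXiv:2011.14718.

\bibitem{Goodwin}
A.~Goodwin.
A finite set with noncompact closed convex hull in a Hadamard space.
arXiv:2609.06455, 2026.

\bibitem{Holmes}
S.~Holmes.
Statistical approach to tests involving phylogenies.
In \emph{Mathematics of Evolution and Phylogeny}. Oxford University Press, 2005.

\bibitem{Khachiyan}
L.~G. Khachiyan.
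A polynomial algorithm in linear programming.
\emph{Doklady Akademii Nauk SSSR}, 244:1093--1096, 1979.

\bibitem{LMO}
A.~Lubiw, D.~Maftuleac, and M.~Owen.
Shortest paths and convex hulls in 2D complexes with non-positive curvature.
\emph{Computational Geometry}, 91:101626, 2020. arXiv:1603.00847.

\bibitem{Lytchak}
A.~Lytchak.
Non-compact convex hulls in CAT(0) spaces revisited. arXiv:2609.12189, 2026.

\bibitem{TS}
Y.~Takazawa and T.~Sei.
Maximum likelihood estimation of log-concave densities on tree space.
arXiv:2211.12037, 2022.

\end{thebibliography}

\end{document}
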